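\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\calclayout

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\subseteq}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\cX}{\mathcal{X}}

\title{On the reduction of the Bombieri-Lang conjecture to the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bresciani proved that the \emph{strong Bombieri-Lang conjecture} for a field of characteristic $0$ is unaffected by finitely generated extensions and that, granted the \emph{geometric Lang conjecture}, it follows from the \emph{weak Bombieri-Lang conjecture} for that field alone.

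We give simpler proofs of both theorems. In the first, a double cover replaces Viehweg's additivity theorem. In the second, a dimension count on symmetric powers replaces the fibered power theorem and the uniform bounds on rational points derived from it.
\end{abstract}

\maketitle

Lang's conjectures \cite{lan86} predict that varieties of general type have few points over any field finitely generated over $\Q$. Bresciani \cite{bre22} showed that, for the strong form of this prediction, only the base field $\Q$ matters. The purpose of this note is to prove his results with much less machinery.

We begin with the terminology, which is that of \cite{av96, bre22}.

\subsection*{Conventions}
All fields have characteristic $0$. Varieties are separated, of finite type and geometrically integral. A scheme of finite type over a field is \emph{of general type} if each of its reduced geometric irreducible components is birational to a smooth projective variety with big canonical bundle. Points are of general type, and the property is preserved by products and insensitive to field extensions.

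\begin{definition*}
Let $X$ be a variety over $k$. It is \emph{mordellic} if it has finitely many points over each finitely generated extension of $k$. It is \emph{GeM} (geometrically mordellic) if all subvarieties of $X_{\bar k}$ are of general type. The prefix \emph{pseudo} means that the property holds for some dense open subset of $X$.

The field $k$ is \emph{Lang} if all varieties of general type over $k$ are pseudo-mordellic. It is \emph{weakly Lang} if none of them, apart from the point, has a dense set of $k$-points.
\end{definition*}

Three conjectures are involved.

\begin{description}
\itemsep0.3em
\item[Geometric Lang conjecture] Over any field, varieties of general type are pseudo-GeM.
\item[Weak Bombieri-Lang conjecture] Every field finitely generated over $\Q$ is weakly Lang.
\item[Strong Bombieri-Lang conjecture] Every field finitely generated over $\Q$ is Lang.
\end{description}

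\subsection*{Reduction to number fields}

Lang asked at the end of \cite{lan86} whether one can pass from number fields to finitely generated fields by specialization, as one can for curves. The reduction in \cite{bre22} consists of Theorems A, B and C below. There, Theorem A is deduced from Viehweg's additivity theorem \cite{vie82}. Theorem B is deduced from a uniform bound, due to Abramovich and Voloch \cite[Theorem 1.7]{av96}, on the number of points over extensions of bounded degree. That bound extends work of Caporaso, Harris and Mazur \cite{chm97} and rests on Abramovich's fibered power theorem \cite{abr97}. It is stated only for finitely generated fields satisfying the weak conjecture, so one must also go through its proof to see that it holds over any weakly Lang field.

In December 2026, proofs of the Bombieri-Lang conjecture were announced by Alp\"oge and a collaborator, and by OpenAI \cite{oai26}. We know them only through accounts such as \cite[\S 2]{des26}, and we do not use them. Theorems A and B concern arbitrary fields of characteristic $0$.

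\subsection*{Our results}

We give new proofs of the following statements of \cite{bre22}.

\begin{TA}
If $K$ is finitely generated over a field $k$ of characteristic $0$, then one of the two fields is Lang exactly when the other is. Hence the strong Bombieri-Lang conjecture is equivalent to $\Q$ being Lang.
\end{TA}

\begin{TB}
Under the geometric Lang conjecture, the Lang fields and the weakly Lang fields of characteristic $0$ are the same.
\end{TB}

Applying Theorem B to $\Q$, and then Theorem A, gives the third statement.

\begin{TC}
Under the geometric Lang conjecture, the strong Bombieri-Lang conjecture follows from $\Q$ being weakly Lang.
\end{TC}

Our proof of Theorem A needs nothing deeper than resolution of singularities. We keep from \cite{bre22} the ideas of spreading out and of using Weil restriction. But we are free to enlarge the field, and a sufficiently branched double cover of the base makes the total space of a family of general type by the Hurwitz formula alone (Lemma~\ref{cover}). This use of branched covers is a standard device.

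Our proof of Theorem B uses neither the fibered power theorem nor a uniform bound on rational points. The main observation is that the geometric Lang conjecture itself bounds the degree of curves of given genus in an affine GeM variety (Lemma~\ref{bound}). After that, specialization is a matter of counting zeros and poles. Two results are quoted. One is Viehweg's theorem, which we need only for finite extensions. The other is the theorem of Arapura and Archava \cite{aa03} on symmetric powers, whose proof is a short eigenvalue computation with Reid's criterion for canonical singularities.

Several ideas in this second proof have earlier sources. Arapura and Archava used the uniruledness of high symmetric powers of curves to estimate the genus of curves through general points \cite[Corollaries 3 and 4]{aa03}. The count of fiber dimensions in Lemma~\ref{bound}, and the treatment of subvarieties of products in Lemma~\ref{finite}, are modeled on \cite{av96}. That boundedness of curves permits specialization is known, see Javanpeykar \cite{jav21}. The conclusion of Lemma~\ref{bound} is a familiar conjecture \cite{acg12}, and an unconditional version for projective varieties is stated in the preprint \cite{mor22}, on which we do not rely. We do not know an earlier derivation of it from the geometric Lang conjecture.

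\section{Proof of Theorem A}

\begin{lemma}\label{cover}
Let $f:X\to B$ be a dominant morphism of varieties over $k$, with $\dim B>0$ and generic fiber of general type. After replacing $X$ and $B$ by dense open subsets, there is a double cover of varieties $B'\to B$ such that $X\times_B B'$ is a variety of general type.
\end{lemma}

\begin{proof}
The statement is birational, so we may take $X$ and $B$ smooth and projective. Let $H$ be an ample line bundle on $X$. The restriction of $\omega_X$ to the generic fiber is big, so by Kodaira's lemma $f_*(\omega_X^{m}\otimes H^{-1})\neq 0$ for some $m>0$. Choose a very ample $A$ on $B$ such that the twist of this sheaf by $A^m$ has a non-zero section. Then $(\omega_X\otimes f^*A)^m\otimes H^{-1}$ has a non-zero section, so $\omega_X\otimes f^*A$ is big.

By Bertini's theorem there is $D\in|A^2|$ such that $D$ and $f^*D$ are smooth; both are non-empty. Let $B'\to B$ be the double cover defined by $A$ and $D$. Then $X\times_B B'$ is a double cover of $X$ branched along $f^*D$. Both covers are smooth, and geometrically connected because they are ramified. By the Hurwitz formula, the canonical bundle of $X\times_B B'$ is the pullback of $\omega_X\otimes f^*A$, which is big.
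\end{proof}

Spreading out a variety over an open subset of $\A^1$ and applying the lemma, we get the following.

\begin{itemize}
\item[$(*)$] For every variety $X$ of general type over $k(t)$ there are a curve $C$ over $k$, with $k(C)$ quadratic over $k(t)$, and a variety $\cX$ of general type over $k$ with a morphism $\cX\to C$ whose generic fiber is a dense open subset of $X_{k(C)}$.
\end{itemize}

\begin{lemma}\label{descent}
Let $K/k$ be finitely generated. A variety $X$ over $k$ is pseudo-mordellic if and only if $X_K$ is.
\end{lemma}

\begin{proof}
The base change to $K$ of a mordellic variety is mordellic. Conversely, let $U\s X_K$ be a dense mordellic open subset. Its image $V\s X$ is open, as $\spec K\to\spec k$ is universally open \cite[Tag 0383]{stacks}. Let $L/k$ be finitely generated, and let $M_1,\dots,M_r$ be the residue fields at the generic points of the noetherian scheme $\spec(L\otimes_kK)$; they are finitely generated over $K$. For $x\in V(L)$, the preimage of $U$ under $x_K:\spec(L\otimes_kK)\to X_K$ is open and non-empty, so it contains a generic point. Thus, for some $j$, the injection $X(L)\to X_K(M_j)$ sends $x$ into $U(M_j)$. It follows that $|V(L)|\le\sum_j|U(M_j)|<\infty$.
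\end{proof}

For a finite extension $h/k$ and an affine variety $X$ over $h$, we will use the Weil restriction $R=R_{h/k}X$ \cite[\S 7.6]{blr90}. It is an affine variety over $k$ with $R(k)=X(h)$, and over a Galois closure of $h/k$ it becomes the product of the conjugates of $X$.

We can now prove Theorem A. If $K$ is Lang, so is $k$ by Lemma~\ref{descent}. Suppose that $k$ is Lang. By induction we may assume that $K=k(t)$ or that $K/k$ is finite. Let $X$ be a variety of general type over $K$, which we may take affine. By Lemma~\ref{descent}, it suffices to make $X$ pseudo-mordellic over some finitely generated extension of $K$.

Note that if $Y\to B$ is a dominant morphism of varieties with geometrically integral generic fiber $Y_\eta$, and $Y$ is pseudo-mordellic, then so is $Y_\eta$. Indeed, $U_\eta(L)\s U(L)$ for every open $U\s Y$ and every extension $L$ of the function field of $B$.

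If $K=k(t)$, apply this to the morphism $\cX\to C$ of $(*)$. If $K/k$ is finite with Galois closure $h$, then $R=R_{K/k}X$ is of general type, hence pseudo-mordellic, and $R_h=X_h\times B$ with $B$ the product of the other conjugates. Apply the remark to $R_h\to B$, whose generic fiber is $X_{h(B)}$. This proves Theorem A. \qed

\section{Proof of Theorem B}

Throughout this section we assume the geometric Lang conjecture. The two results we quote are the following, for varieties over an algebraically closed field.

\begin{theorem*}[{Viehweg \cite[Satz III]{vie82}}]
If $Z\to B$ is dominant, and both $B$ and the generic fiber are of general type, then $Z$ is of general type.
\end{theorem*}

The reference assumes connected fibers. Stein factorization removes this assumption, since a generically finite cover of a variety of general type is of general type.

\begin{theorem*}[{Arapura-Archava \cite[Corollary 1]{aa03}}]
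If $Y$ is of general type and $\dim Y\ge 2$, then $\sym^dY$ is of general type for every $d\ge1$.
\end{theorem*}

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. We regard $\bar k$ and all finitely generated extensions of $k$ as subfields of $\Omega$, and call a variety $X$ over such a field $F$ \emph{$\Omega$-GeM} if $X_\Omega$ is GeM. If $X$ is of general type, it has a dense affine open subset which is $\Omega$-GeM. Indeed, the union of all GeM open subsets of $X_\Omega$ is GeM, non-empty by the conjecture, and stable under $\operatorname{Aut}(\Omega/F)$, hence defined over $F$.

\begin{lemma}\label{bound}
Let $X\s\A^N$ be a closed $\Omega$-GeM variety over $\bar k$, and let $g\ge 0$. The irreducible curves in $X$ of geometric genus at most $g$ have bounded degree.
\end{lemma}

\begin{proof}
Suppose that $C_1,C_2,\dots$ are such curves, closed in $X$, with degrees tending to infinity. Fix a non-principal ultrafilter on the indices, and let ``almost all'' refer to it. By noetherianity, for each $n\ge1$ there is a smallest closed subset $Z_n\s X^n$ containing $C_i^n$ for almost all $i$. It is irreducible because the $C_i^n$ are. By minimality, $Z_n$ is invariant under permutations of the coordinates, and the projection to any $m$ coordinates maps $Z_n$ dominantly to $Z_m$. Choose $a\ge1$ for which
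\[e=\dim Z_{a+1}-\dim Z_a\]
is as small as possible.

Suppose first that $e\le1$. The fibers of $Z_{a+1}\to Z_a$ have dimension at most $1$ over a dense open subset of $Z_a$. For almost all $i$, this open subset meets $C_i^a$ and $C_i^{a+1}\s Z_{a+1}$, so that $C_i$ is an irreducible component of a fiber. The equations of $Z_{a+1}$ define all the fibers in $\A^N$ by polynomials of bounded degree. B\'ezout's inequality then bounds $\deg C_i$ for almost all $i$, a contradiction.

Suppose now that $e\ge2$. Put $d=g+1$ and $W=Z_{a+d}/S_d$, where $S_d$ permutes the last $d$ coordinates. We claim that the generic fiber of $W\to Z_a$ is of general type. Let $x\in Z_a(\Omega)$ be a generic point, and let $Y\s X_\Omega$ be the fiber of $Z_{a+1}$ over $x$. Its irreducible components $Y_j$ have dimension $e$ and are of general type. The fiber of $Z_{a+d}$ over $x$ lies in $Y^d$ and has pure dimension $\dim Z_{a+d}-\dim Z_a$, which is at least $de$ by the choice of $a$. It is therefore a union of irreducible components of $Y^d$. Hence each component of $W_x$ is birational to a product $\prod_j\sym^{d_j}Y_j$, and the claim follows from the theorem of Arapura and Archava.

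On the other hand, whenever $C_i^{a+d}\s Z_{a+d}$, the fiber of $W$ over each point of $C_i^a(\bar k)$ contains a copy of $\sym^dC_i$. These copies are dense in $W$ by the minimality of $Z_{a+d}$. Since $d>g$, they are uniruled by the Abel-Jacobi theorem, so they are not of general type.

Apply Lemma~\ref{cover} to $W\to Z_a$. After shrinking, we get a double cover $B'\to Z_a$ such that $W'=W\times_{Z_a}B'$ is of general type. A subvariety of a closed fiber of $W\to Z_a$ lifts isomorphically to $W'$, and the lifts of a dense collection are dense because $W'$ is irreducible and finite over $W$. So the subvarieties of $W'$ which are not of general type are dense, against the geometric Lang conjecture.
\end{proof}

\begin{lemma}\label{finite}
Let $k$ be weakly Lang and $h/k$ finite. Then $X(h)$ is finite for every affine $\Omega$-GeM variety $X$ over $h$. In particular, $h$ is weakly Lang.
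\end{lemma}

\begin{proof}
Let $R=R_{h/k}X$ and write $R_{\bar k}=X_1\times\dots\times X_n$. The conjugates $X_j$ are $\Omega$-GeM, since automorphisms of $\bar k$ extend to $\Omega$. Let $Z$ be an irreducible component of the closure of $R(k)$. Its rational points are dense, so it is geometrically integral.

Let $Z_j$ be the closure of the image of $Z_{\bar k}$ in $X_1\times\dots\times X_j$, with $Z_0$ a point. The fiber of $Z_j\to Z_{j-1}$ over a generic $\Omega$-point is a closed subset of $(X_j)_\Omega$, hence of general type. By Viehweg's theorem and induction, $Z_n=Z_{\bar k}$ is of general type. As $k$ is weakly Lang, $Z$ is a point. Thus $X(h)=R(k)$ is finite.

For the last assertion, recall that every variety of general type over $h$ has a dense affine $\Omega$-GeM open subset.
\end{proof}

\begin{lemma}\label{trans}
If $k$ is weakly Lang, so is $k(t)$.
\end{lemma}

\begin{proof}
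Let $X$ be a variety of general type and positive dimension over $k(t)$. Take $\cX\to C$ as in $(*)$ and put $K=k(C)$. Let $U\s\cX$ be a dense affine $\Omega$-GeM open subset, embedded as a closed subvariety of $\A^N$. The generic fiber $U_\eta$ of $U\to C$ is a dense open subset of $X_K$, and $X_K\to X$ is finite. So, to see that $X(k(t))$ is not dense, it is enough to show that $U_\eta(K)$ is finite.

An element of $U_\eta(K)$ is a rational section $s=(s_1,\dots,s_N)$ of $U\to C$, where the $s_j$ are rational functions on the smooth projective model $\bar C$. A section is birational onto its image, so by Lemma~\ref{bound} the image has degree at most some $\delta$ independent of $s$. Hence the pullback to $\bar C$ of the hyperplane at infinity has degree at most $\delta$. In other words, $s$ has at most $\delta$ poles, counted with multiplicity.

Choose a finite extension $h/k$ and a set $S\s\bar C(h)$ of $3\delta+1$ points. Each $s$ gives a function $S\to U(h)\cup\{\infty\}$, with value $\infty$ at the poles. By Lemma~\ref{finite} there are only finitely many such functions. If $s$ and $s'$ give the same one, then each $s_j-s'_j$ has at least $2\delta+1$ zeros and at most $2\delta$ poles. Therefore $s=s'$.
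\end{proof}

It remains to deduce Theorem B. A Lang field is weakly Lang by definition. Suppose that $k$ is weakly Lang. By Lemmas \ref{finite} and \ref{trans} and induction, so is every finitely generated extension $K$ of $k$. Given a variety of general type over $k$, let $U$ be a dense affine $\Omega$-GeM open subset. For each such $K$, Lemma~\ref{finite}, applied to $U_K$ and the trivial extension of $K$, shows that $U(K)$ is finite. Hence $U$ is mordellic, and $k$ is Lang. \qed

\end{document}
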